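# Straight Skeletons of Simple Polygons in Logarithmic Parallel Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the straight skeleton of a simple polygon in $O(\log n)$ time on a CRCW PRAM with polynomially many processors. The problem is therefore in $\mathrm{NC}^2$, although it is P-complete for polygons with holes. The time bound is optimal up to a factor of $O(\log\log n)$. For a planar straight line graph with $m$ connected components we obtain $O(m\log n)$ time. The algorithms need no motorcycle graph and no general position assumption, and they extend to positively weighted skeletons. They rest on a rigidity lemma: a set of faces of the skeleton is determined by the endpoints of its boundary with each of the other faces.

*Keywords:* Computational geometry, Straight skeletons, Parallel algorithms, P-completeness

## 1. Introduction

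The straight skeleton of a polygon is the graph drawn by its vertices when all of its edges move inward at the same speed. Aichholzer et al. [2] introduced it in 1995, and Aichholzer and Aurenhammer [1] extended it to planar straight line graphs (PSLGs). It is used for mitered offsets, roof and terrain modeling, and surface reconstruction. Unlike the medial axis, it is defined by a process, and whether a reflex vertex arrives at a point can depend on a long chain of earlier collisions. Eppstein and Erickson [11] isolated this dependence in the motorcycle graph and proved that computing that graph is P-complete. Huber and Held [13, 14] deduced that computing the straight skeleton of a polygon with holes is P-complete. Their reduction needs many holes. It leaves open whether the original problem, for a simple polygon, is also inherently sequential. We show that it is not.

**Theorem 1.1 (Main Results).** *On a CRCW PRAM with $n^{O(1)}$ processors, the straight skeleton of a simple polygon with $n$ vertices can be computed deterministically in $O(\log n)$ time. For a PSLG with $n$ vertices and $m$ connected components the time is $O(m\log n)$. The input may be degenerate. The edges may have arbitrary positive speeds, provided that edges moving in the same direction have the same speed.*

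For rational input, the straight skeleton of a simple polygon is thus computable in $\mathrm{NC}^2$ and in polylogarithmic space. It is not P-complete unless $\mathrm P=\mathrm{NC}$.

We complement the theorem with two lower bounds. First, simple polygons require $\Omega(\log n/\log\log n)$ time with polynomially many processors. Second, Theorem 1.1 puts the problem in NC for polylogarithmic $m$, and this range cannot be enlarged to a superpolylogarithmic one unless every problem in P can be solved in space $O(N^\delta)$ for every $\delta>0$. Our polynomial bound on the number of processors has a very large degree, and we do not improve the sequential running time.

***Overview.*** We divide the edges of the polygon into groups, build a *partial roof* for each group, and merge the results. The difficulty is that the faces of a group depend on edges outside it. Suppose a reflex vertex of the group reaches the moving line of an outside edge. Whether it hits that edge or passes beyond its end depends on the history of the outside edge, and this question can arise many times.

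We show that all such questions are settled by very little information. For each outside face, record only the endpoints of the paths along which it borders the group. We call this record the *signature*. A parity argument shows that at most one locally consistent partial roof has a given signature (Lemma 3.3). We then choose the groups so that their signatures take $O(\log n)$ bits. This allows a table with one slot per signature, which we fill in $O(\log n)$ rounds of constant time. For a PSLG, we run the polygon algorithm on every cycle of the wavefront and restart whenever two cycles meet.

***Related Work.*** The first subquadratic sequential algorithm is due to Eppstein and Erickson [11]. Cheng and Vigneron [10] reduced the problem to the motorcycle graph, and Bowers [8] and Cheng, Mencel and Vigneron [9] gave faster reductions. Together with [11, 18], these give $O(n\log^2 n+r^{4/3+\epsilon})$ time for non-degenerate polygons with $r$ reflex vertices, and $O(n\log^2 n+r^{17/11+\epsilon})$ time in general. For simple polygons with $O(\log n)$-bit coordinates, near-linear time is known [18]. These algorithms, like that of Mamano et al. [15], resolve the collisions one after another. The medial axis has long been known to be in NC [12]. We know of no earlier polylogarithmic-time parallel algorithm for straight skeletons of arbitrary simple polygons.

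We take the term *partial roof*, and the plan of merging such roofs, from Bowers [8]. His partial roofs are cut from slabs that depend on a precomputed motorcycle graph. Ours are defined by local conditions. Biedl, Held and Huber [4] used local conditions to recognize complete skeletons, and descending paths on the roof are a standard tool [2, 9, 10]. Our table follows the pattern of parallel context-free recognition [16]. The rigidity lemma is what makes that pattern applicable here.

## 2. Preliminary Terms

***Moving edges.*** Each input edge $e_i$ has a unit normal $\nu_i$, which is its direction of motion, and a speed $w_i>0$. The ordinary straight skeleton has all $w_i=1$. Choose $a_i\in e_i$ and put
$$f_i(x)=\langle \nu_i,\,x-a_i\rangle/w_i .$$
At time $t$ the edge moves along with the line $f_i=t$. The side $f_i>t$ is *in front of* this line, and the side $f_i<t$ is *behind* it.

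In a PSLG every edge moves in both directions and is counted twice. Every vertex of degree one also emits a perpendicular edge of initial length zero [1]. There are no isolated vertices.

***The wavefront rule.*** The *wavefront* at time $t$ is the boundary of the open region that has not yet been swept. It consists of segments. Each segment carries an index $i$ and lies on the line $f_i=t$. A segment that shrinks to a point is dropped. Where two oppositely moving segments overlap, both stop.

Near a point $p$ of the remaining wavefront, the unswept region is a union of disjoint sectors with apex $p$. Each sector is bounded by two rays, with indices $k$ and $l$ say. Its apex moves along its *middle ray*. If the angle of the sector is not $\pi$, this is the ray on which $f_k=f_l>t$. If the angle is $\pi$, it is the ray in direction $\nu_k=\nu_l$. Each of $k$ and $l$ sweeps the part of the sector on its own side of the middle ray. At an ordinary point of a segment we have $k=l$.

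This is the usual rule [1, 5, 6]. It covers edge events, split events and simultaneous collisions of any number of vertices.

***Faces and the roof.*** The *face* $F_i$ is the closure of the region swept with index $i$. The faces form a finite polygonal subdivision, and the boundaries between distinct faces form the *straight skeleton*. The *roof* is the continuous function $z$ that equals $f_i$ on $F_i$.

***Assumptions.*** We assume that $\nu_i=\nu_j$ implies $w_i=w_j$. Without some such condition the weighted skeleton is ambiguous [5]. The processors perform exact real arithmetic, including square roots. Bit complexity is treated at the end of Section 5.

***The arrangement.*** Let $\mathcal L_0$ consist of the lines $f_i=0$ and, for $\nabla f_i\ne\nabla f_j$, the lines $f_i=f_j$. Let $V_0$ consist of the input vertices and the crossing points of $\mathcal L_0$. Obtain $\mathcal L$ from $\mathcal L_0$ by adding a line through each point of $V_0$ in each direction $\nu_i$.

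The arrangement $\mathcal A$ of $\mathcal L$ has polynomial size. It can be built by sorting in $O(\log n)$ parallel time. We call its vertices *nodes*, its open edges *links*, and its open regions *cells*. A *run* is a set of consecutive links on one line.

**Lemma 2.1.** *Every face is a union of closed cells of $\mathcal A$. A link between $F_k$ and $F_l$ lies on the line $f_k=f_l$ or, if $f_k$ and $f_l$ are the same function, is parallel to $\nu_k$.*

*Proof.* Since $z$ is continuous, $f_k=f_l$ on the common boundary of $F_k$ and $F_l$. If the two functions differ, this equation defines a line of $\mathcal L_0$.

Suppose both functions equal $f$. The boundary is then traced by a vertex of angle $\pi$, so it is parallel to $\nu_k$. Follow it downward for as long as it separates two faces with function $f$, and let $p$ be the point reached. It suffices to show that $p\in V_0$. If $f(p)=0$, then $p$ is an input vertex.

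Suppose that $f(p)>0$ and $p\notin V_0$. The two rays of the straight sector at $p$ have different indices, and $z=f$ just behind each of them. At most one line of $\mathcal L_0$ passes through $p$. It cuts a small half-disk behind the sector into at most two parts. The roof is affine on each part, and each part borders one of the two rays. Hence $z=f$ on the whole half-disk. Because the two rays have different indices, a boundary between faces reaches $p$ inside this half-disk. It is parallel to $\nu_k$, contrary to the choice of $p$. ∎

## 3. Partial roofs and their signatures

In Sections 3 and 4 the input is a simple polygon with edges $e_1,\dots,e_n$ in cyclic order. Vertices of angle $\pi$ are allowed. The edges move into an open region $D$, which may be the interior or the exterior of the polygon. We denote the other side by $O$ and write $[n]=\{1,\dots,n\}$.

***Patches.*** A *patch* $X$ over $I\subseteq[n]$ assigns indices from $I$ to some of the cells in $D$, at most one index per cell. Let $F_k^X$ be the union of the closed cells assigned to $k$. A link in $D$ with an assigned cell on exactly one side is a *fringe link*. The patch also gives every fringe link a label from $[n]\setminus I$.

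Let $g\subset D$ be a link on the boundary of $F_k^X$. The *neighbor* of $F^X_k$ across $g$ is the label of $g$ if $g$ is a fringe link. Otherwise it is the index of the cell on the other side.

***Rays and wedges.*** Let $f_k(p)=t\ge 0$. A *$k$-ray* at $p$ is either of the two rays from $p$ in the line $f_k=t$. For $k\in I$, such a ray is *live* in $X$ in the following cases:

- $t=0$ and the ray begins along $e_k$;
- $t>0$ and $F_k^X$ contains a small sector with apex $p$ that borders the ray from behind.

Take a $k$-ray $\rho$ at $p$ and an index $l$ with $f_l(p)=t$. Rotate $\rho$ about $p$ toward the front of the line $f_k=t$. Stop at the first $l$-ray $\rho'$ beyond which $f_l<t$. The rotation has an angle $\theta\in[0,2\pi)$ and covers a closed sector $\Sigma$. Let $\beta$ be the middle ray of $\Sigma$. The angle is zero exactly when $\nu_l=-\nu_k$, and then we put $\Sigma=\beta=\rho$.

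The part of $\Sigma$ between $\rho$ and $\beta$ is the *near wedge*. The part between $\beta$ and $\rho'$ is the *far wedge*. Both have angle less than $\pi$. We have $f_k>t$ in the interior of the near wedge and $f_l>t$ in the interior of the far wedge.

***Partial roof: definition.*** A patch $X$ over $I$ is a *partial roof* if it has the following two properties for every $k\in I$.

The *height property* is that $f_k\ge0$ on $F_k^X$, and that $f_k=f_l$ on every link across which $F_k^X$ has neighbor $l$.

The *wavefront property* concerns every point $p$ with $t=f_k(p)\ge 0$. It requires that each live $k$-ray at $p$ can be given a *partner* $l\in[n]$, with $f_l(p)=t$, so that the following hold in a neighborhood of $p$.

- **(a)** If $t=0$, then $l=k$ when $p$ is interior to $e_k$. When $p$ is an endpoint of $e_k$, $e_l$ is the other edge ending at $p$.
- **(b)** The near wedge lies in $F_k^X$. If $l\ne k$, then $\beta$ runs along a link across which $F_k^X$ has neighbor $l$.
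- **(c)** If $l\in I$, then $\rho'$ is a live $l$-ray and the far wedge lies in $F_l^X$. If $l\notin I$, no assigned cell meets the interior of the far wedge.
- **(d)** Fringe links meet $\Sigma\setminus\{p\}$ only along $\beta$.
- **(e)** Every point of $F_k^X$ with $f_k>t$ lies in the near wedge of a live $k$-ray at $p$. This condition applies even if there is no such ray.

***Restrictions of the true roof.*** Let $R|I$ be the patch formed by the true faces $F_k$, $k\in I$, in which each fringe link is labeled by the true face on its other side.

**Lemma 3.1.** *For every $I$, the patch $R|I$ is a partial roof.*

*Proof.* The height property holds because $z$ is nonnegative and continuous. A live ray is the beginning of a wavefront segment that has arrived at time $t$. If it overlaps an oppositely moving segment, take the index of that segment as its partner, with $\theta=0$. Otherwise it bounds an unswept sector, and we take the index of the other bounding ray.

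Conditions (a), (b), (c) and (e) now restate the wavefront rule. Condition (d) is trivial when $\theta=0$. When $\theta>0$, the only possible boundary between faces inside $\Sigma$ is $\beta$. Each of $\rho$ and $\rho'$ either lies on the polygon or has the same face on both sides. So (d) holds in this case too. ∎

The *height* of a cell assigned to $k$ is the minimum of $f_k$ on its closure. The minimum exists even for an unbounded cell, since $f_k$ is an affine function bounded below on a polyhedron.

**Lemma 3.2 (Descent).** *In a partial roof, let $\sigma$ be a cell of height $s$ assigned to $k$. There is a path from $\sigma$ to $O$ that avoids the nodes, visits only cells assigned to $k$ of height at most $s$, and ends by crossing $e_k$.*

*Proof.* We use induction over the finitely many heights. Let $p$ be a lowest point of the closure of $\sigma$. By (e), points of $\sigma$ arbitrarily close to $p$ lie in the near wedge of a live ray $\rho$. Walk on a small circle about $p$, starting in $\sigma$ and passing through this wedge to a point just behind $\rho$. By (b) and the definition of a live ray, the cells of $D$ that we visit are assigned to $k$. They have $p$ in their closures, so their heights are at most $s$. If $s=0$, we have crossed $e_k$ into $O$. Otherwise we have reached a cell of smaller height. ∎

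***Signatures.*** For $i\notin I$, let $\gamma_i^X$ be the set of fringe links labeled $i$. Let $\partial\gamma_i^X$ be the set of nodes incident to an odd number of these links. The *signature* of $X$ consists of $I$ and the sets $\partial\gamma_i^X$ for $i\notin I$. For example, if $\gamma_i^X$ is a bounded path, only its two endpoints are recorded, however many bends it has.

**Lemma 3.3 (Rigidity).** *Two partial roofs with the same signature are equal.*

*Proof.* Suppose that $X\ne Y$ are partial roofs over $I$ with the same signature. A *defect* of an index $j\in I$ is one of the following:

- a cell assigned to $j$ in exactly one of $X$ and $Y$;
- a link in $D$ that bounds both $F_j^X$ and $F_j^Y$, with different neighbors across it.

The height of the defect is the minimum of $f_j$ on its closure. Among the defects of all indices, choose one of least height $t$. Let $k$ be its index and let $p$ be a point where the minimum is attained.

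For every $j\in I$, the faces $F_j^X$ and $F_j^Y$ agree in the half-plane $f_j<t$. In particular, $X$ and $Y$ have the same live rays at height $t$.

*Claim: every live $k$-ray at $p$ has the same partner in $X$ and in $Y$.*

We first show that the claim gives a contradiction. By (b) and (e), it implies that $F_k^X$ and $F_k^Y$ agree near $p$. So the chosen defect is a link $g$ on their boundary, and $f_k\ge t$ on $g$.

If $g$ does not lie in the line $f_k=t$, it bounds a near wedge and hence runs along a middle ray. Suppose $g$ lies in that line. If the face were in front of $g$, then (e) would make the ray along $g$ live. The face would then be on both sides of $g$, or $g$ would lie in $e_k$, and both are excluded. Thus the face is behind $g$ only. The ray along $g$ is then live with $\theta=0$, so again $g$ runs along a middle ray. In both situations (b) says that the neighbor across $g$ is the partner. By the claim, $g$ is not a defect.

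It remains to prove the claim. For $t=0$ it follows from (a), so let $t>0$. Suppose a live $k$-ray $\rho$ has partner $l$ in $X$ and partner $l^*\ne l$ in $Y$. Write $\theta,\Sigma,\rho',\beta$ for the objects defined by $l$, and use stars for those defined by $l^*$. By exchanging $X$ and $Y$ we may assume $\theta\le\theta^*$, so that $\Sigma\subseteq\Sigma^*$. If the angles are equal and one of the partners is outside $I$, we may also assume $l\notin I$.

***Case 1: $l\in I$.*** By (c), $\rho'$ is a live $l$-ray in $X$, and hence in $Y$. Thus $F_l^Y$ contains a thin sector just beyond $\rho'$ on which $f_l<t$.

If $\theta<\theta^*$, this sector lies inside $\Sigma^*$. But by (b) and (c), a generic point of $\Sigma^*$ near $p$ can belong to a face $F_j^Y$ only if $f_j>t$ there. If $\theta=\theta^*$, then $l^*\in I$ as well, and $F_{l^*}^Y$ contains a sector just beyond the same ray. Then some cell has two indices in $Y$. Both alternatives are impossible.

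***Case 2: $l\notin I$.*** Let $Z$ be the symmetric difference of $\gamma_l^X$ and $\gamma_l^Y$. Since the signatures agree, every node has even degree in $Z$. We can therefore color the cells of $\mathcal A$ black and white so that the color changes exactly across the links of $Z$. The region $O$ is connected and disjoint from $Z$, so it has one color, say white.

We show that the half-plane $f_l<t$ is white. Suppose a link $g\in\gamma_l^X$ meets it. Then $g$ bounds some face $F_j^X$, and $f_j=f_l$ on $g$ by the height property. By the choice of $t$, neither $g$ nor either incident cell is a defect of $j$. Hence $g\in\gamma_l^Y$. The same holds with $X$ and $Y$ exchanged, so $Z$ avoids the half-plane. The half-plane thus has one color. It contains the points of $O$ just behind $e_l$, so that color is white.

The cells just behind $\rho$ are also white. They are assigned to $k$ and have height less than $t$. Apply Lemma 3.2 in $X$ to any one of them. The resulting path visits only cells of height less than $t$, so these cells are assigned to $k$ in both patches. The path therefore reaches $O$ without crossing a fringe link of either patch.

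Now take a small circular arc about $p$ that starts just behind $\rho$, passes through $\Sigma$, and ends just beyond $\rho'$. Its last point has $f_l<t$, so both of its ends are white.

We count the crossings of this arc with $Z$. Before $\rho$, the arc is interior to face $k$ in both patches. After $\rho'$, it lies in $f_l<t$. So all crossings occur in $\Sigma$. By (b) and (d) for $X$, the arc crosses $\gamma_l^X$ exactly once in $\Sigma$, at $\beta$. By (d) for $Y$, a fringe link of $Y$ can meet this part of the arc only along $\beta^*$, and such a link has label $l^*\neq l$. Hence the arc crosses $Z$ exactly once. Its ends have different colors, a contradiction. ∎

The proof relies on $O$ being connected. In a polygon with holes, $Z$ could enclose a hole, and a descent path could end in a black region.

## 4. Merging partial roofs in parallel

***Overview.*** We first show that the true roof can be divided recursively into pieces with short signatures. The algorithm does not know this division. It tries every possible merge and keeps each result that is a partial roof. By rigidity, a wrong merge can never take the place of a true piece.

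Let $G$ be the graph on $[n]$ in which two indices are adjacent when their true faces share a link. It contains the cycle $1,2,\dots,n$, since a skeleton edge leaves every vertex of the polygon. We add a single node at infinity to $\mathcal A$ and regard it as a connected graph on the sphere.

**Lemma 4.1 (Order of neighbors).** *The boundary of each face $F_i$ is a simple cycle on the sphere. Walk along it, away from $e_i$, starting at the vertex shared by $e_i$ and $e_{i+1}$. The neighbors met are weakly increasing in the order $i+1,i+2,\dots,i-1$. Moreover, no two edges of $G$ cross when $[n]$ is placed on a circle.*

*Proof.* Apply Lemma 3.2 to $R|[n]$. Each cell of $F_i$ is joined within $F_i$ to a cell along $e_i$. The cells along $e_i$ are joined to one another, because $F_i$ contains a half-disk at every interior point of $e_i$. So the cells of $F_i$ are connected in the dual graph. All remaining cells are connected as well, through $O$. A cut whose two sides are connected is dual to a simple cycle, which proves the first statement.

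Let $g$ be a link between $F_i$ and $F_k$. Draw a simple curve from the interior of $e_i$, through the interior of $F_i$, across $g$, and through the interior of $F_k$ to the interior of $e_k$. The region $D$, with infinity added if it is unbounded, is a disk, and the curve cuts it in two. Every other face has connected interior disjoint from the curve, so it lies on the same side as its input edge. Thus $F_{i+1},\dots,F_{k-1}$ lie on one side and $F_{k+1},\dots,F_{i-1}$ lie on the other. In particular, no edge of $G$ crosses $ik$.

The curve meets the boundary of $F_i$ only at $e_i$ and $g$. Our walk is therefore on the first side before $g$ and on the second side after $g$. Since this holds for every $g$, the neighbors appear in the stated order. ∎

***Good sets.*** Let $N(I)$ be the set of indices outside $I$ that are adjacent in $G$ to a member of $I$. Call $I$ *good* if $|N(I)|\le12$. Call a signature *short* if it meets these conditions:

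- its index set is a union of at most 12 cyclic intervals;
- at most 12 of the sets $\partial\gamma_i$ are nonempty;
- each $\partial\gamma_i$ has at most 24 nodes.

A short signature is specified by a constant number of indices and nodes, so there are only $n^{O(1)}$ of them.

**Lemma 4.2.** *If $I$ is good, then $R|I$ has a short signature, and every node has degree at most two in each of its sets $\gamma_i$. The links shared by any two true faces form at most two runs.*

*Proof.* Unless $I=[n]$, every maximal interval of $I$ is followed by a member of $N(I)$. So there are at most 12 intervals. Only indices $i\in N(I)$ have nonempty $\gamma_i$. By Lemma 4.1, each interval of $I$ contributes at most one subpath of the simple cycle bounding $F_i$ to $\gamma_i$. This proves the first statement.

The links shared by two faces form a single subpath, which passes through infinity at most once. By Lemma 2.1 its links are all parallel. Each of its at most two pieces in the plane is therefore a run. ∎

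**Lemma 4.3 (Splitting).** *Every good set $I$ is a disjoint union of a set $S$ with $|S|\le 6$ and nine possibly empty good sets $I_1,\dots,I_9$, each of size at most $|I|/2$.*

*Proof.* By Lemma 4.1, we can extend $G$ to a triangulation of a convex $n$-gon. Given $Q\subseteq[n]$, direct each edge of the dual tree toward the side of its diagonal that contains more members of $Q$. Do not count the endpoints of the diagonal, and break ties arbitrarily. Some triangle is a sink. Removing its three corners leaves three intervals. Each contains at most $|Q|/2$ members of $Q$, and no edge of $G$ joins two of them.

Do this for $Q=I$, obtaining intervals $A_1,A_2,A_3$, and for $Q=N(I)$, obtaining intervals $B_1,B_2,B_3$. Let $U$ be the set of corners of the two triangles. Take $S=I\cap U$ and the nine sets $I\cap A_a\cap B_b$. Each of these sets has size at most $|I|/2$.

Consider a member of $N(I\cap A_a\cap B_b)$ that is not in $U$. It must lie in both $A_a$ and $B_b$. It is therefore outside $I$, and so belongs to $N(I)\cap B_b$. Hence $|N(I\cap A_a\cap B_b)|\le 6+12/2=12$. ∎

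***Procedure.*** For every cell, fix a path in the dual graph of $\mathcal A$ from that cell to a cell in $O$. Keep a table with one slot for each short signature. Initially it contains only the empty patch over $\emptyset$.

A *recipe* consists of nine slots, a set $S$ of at most six indices, and a list of at most 216 runs. Each listed run is marked with an index on each side. In a *round*, we process in parallel every recipe whose nine slots are filled. Let $I$ be the union of $S$ and the nine index sets. Discard the recipe if this union is not disjoint. Otherwise perform these steps.

1. Copy the cell assignments of the nine stored patches.
2. For each $k\in S$, form a proposed boundary from $e_k$, the fringe links labeled $k$ in the nine patches, and the runs marked $k$. Each of these links has a specified *inner* side. It is the front of $e_k$, the unassigned side of a fringe link, or the side marked $k$.
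3. Assign a cell of $D$ to $k\in S$ if its fixed path crosses this proposed boundary, and does so for the first time from the inner side.
4. Label the fringe links of the result from the old labels and the marks on the runs. Discard the result if an assignment or label conflicts, if a label is missing, or if the result is not a partial roof over $I$.
5. Compare the result with every short signature having index set $I$. Test whether each $\gamma_i$ has degree one at the nodes listed for $i$, and degree zero or two at all other nodes. If so, write the result into that slot.

Filled slots remain filled in later rounds.

***Correctness.*** Every value written into a slot is a partial roof with the signature of that slot. By Lemma 3.3, each slot has only one possible value. In particular, simultaneous writes agree.

**Lemma 4.4.** *After $d$ rounds the table contains $R|I$ for every good set $I$ with $|I|<2^d$.*

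*Proof.* This holds for $d=0$. For $d>0$, split $I$ by Lemma 4.3. By induction, the table contains $R|I_1,\dots,R|I_9$ after $d-1$ rounds. Consider the recipe that names their slots and $S$, and lists the true common boundaries of $F_k$ and $F_l$ for all $k\in S$ and $l\in S\cup N(I)$. By Lemma 4.2 it needs at most $6\cdot18\cdot2=216$ runs.

Let $k\in S$. A link on the boundary of $F_k$ lies on $e_k$, or has a neighbor in some $I_j$, or has a neighbor in $S\cup N(I)$. Step 2 therefore produces exactly the boundary of $F_k$, with the correct inner sides. A path from a cell of $F_k$ to $O$ first crosses this boundary from the inside. A path from any other cell first crosses it from the outside, if it crosses at all. So Step 3 recovers $F_k$.

Every fringe link of $R|I$ is either a fringe link of one of the nine patches or part of a listed run. Hence the assembled patch is $R|I$. It passes Step 4 by Lemma 3.1, and it is stored in Step 5 by Lemma 4.2. ∎

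***Running time.*** We store a patch as a Boolean array, with one bit for each pair of an index and a cell or link.

**Lemma 4.5.** *After $O(\log n)$ preprocessing time, a round takes $O(1)$ time with $n^{O(1)}$ processors.*

*Proof.* The preprocessing builds $\mathcal A$ and lists all short signatures and recipes. It finds the fixed paths by a shortest path computation in the dual graph, using repeated matrix squaring.

The wavefront property quantifies over all points $p$, but only finitely many need to be tested. On a single link or cell, the signs of all $f_k$ and all $f_k-f_l$ are constant, and so is membership in each input edge. The local picture at $p$ is thus the same, up to translation, throughout that link or cell. It suffices to test the nodes and one point from every link and cell. For each test point, each ray and each possible partner, we precompute which incident cells and links meet the rays and wedges in (a)–(e). We also precompute which cell borders each ray from behind.

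With this information, both properties of a partial roof are Boolean formulas of constant depth and polynomial size in the bits of the patch. The same is true of the first-crossing test in Step 3, the degree tests in Step 5, and the remaining steps. A CRCW PRAM evaluates an AND or OR of polynomially many bits in constant time. There are polynomially many recipes and slots, so the lemma follows. ∎

***Proof of Main Theorem for simple polygons.*** The set $[n]$ is good. By Lemma 4.4, after $\lfloor\log_2 n\rfloor+1$ rounds the slot with index set $[n]$ contains $R|[n]$. Joining consecutive links between the same two faces gives the edges of the skeleton in $O(\log n)$ further time. With Lemma 4.5 we have:

**Theorem 4.6.** *The straight skeleton of the interior or the exterior of a simple polygon can be computed in $O(\log n)$ time on a CRCW PRAM with $n^{O(1)}$ processors.*

## 5. From polygons to planar straight line graphs

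***Overview.*** Different cycles of the wavefront move independently until two of them meet. Theorem 4.6 lets us skip directly to that moment, however many other events come first. Each meeting joins two components of the swept region, so there are fewer than $m$ meetings.

***Notation.*** In this section $\mathcal A$ is the arrangement of the whole PSLG. Let $K_t$ be the closed set swept by time $t$, including the input. The set $K_0$ has $m$ components, and no new component ever appears. For a polygon with $h$ holes, we regard everything outside the polygon as part of $K_0$, so that $m=h+1$.

Let $T$ consist of $0$ and all positive values $f_i(v)$ at nodes $v$. The *restart times* are the midpoints between consecutive members of $T$, together with $1+\max T$. At positive times outside $T$ the wavefront contains no node. It then consists of disjoint simple polygons, which we call *cycles*, whose vertices slide along links. Nothing collides at such a time. Each link carries at most one vertex, so the cycles have polynomial total size.

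The height of a cell is the minimum of $z$ on its closure. This minimum is attained at a node, so it belongs to $T$.

***Procedure.*** A *phase* begins at a restart time $s$, when we know the index of every cell of height less than $s$. For the first restart time these are the cells of height zero, which we read off from the edges and corners of the input. A phase has four steps.

1. Extract the wavefront at time $s$ from the known cells.
2. For every cycle $C$ in parallel, apply Theorem 4.6 to the side into which $C$ moves. Each edge keeps its speed, receives its own index, and remembers its original index. Let $z_C$ be the resulting roof plus $s$.
3. Find the least $\tau$ such that $z_C(x)=z_{C'}(x)=\tau$ for some point $x$ and two different cycles $C,C'$. Put $\tau=\infty$ if there is none.
4. Read off the original indices of all remaining cells of height less than $\tau$ from the parts of these roofs below $\tau$. If $\tau=\infty$, stop. Otherwise apply the wavefront rule at time $\tau$ to obtain the cells of height $\tau$. Begin the next phase at the first restart time after $\tau$.

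**Lemma 5.1.** *For $s\le t<\tau$, the level set $z=t$ is the union of the level sets $z_C=t$, with the same original indices. If $\tau$ is finite, then $\tau\in T$, and $K_\tau$ has fewer components than $K_s$.*

*Proof.* Before time $\tau$, the level sets belonging to different cycles are disjoint compact sets. The wavefront rule is local, so each cycle evolves exactly as it would alone. Giving separate indices to pieces of one original edge can only add vertices of angle $\pi$ between those pieces, and this does not affect the motion. This proves the first statement.

If $\tau$ is finite, parts of the true wavefront coming from $C$ and $C'$ collide at $x$ at time $\tau$. Hence $\tau\in T$ and $z(x)=\tau>s$. Let $Q$ be the component of the complement of $K_s$ that contains $x$. Both cycles sweep points arbitrarily close to $x$, so both are boundary cycles of $Q$. A copy of $C$ displaced slightly into $Q$ separates $C$ from $C'$. They therefore lie in different components of $K_s$. In $K_\tau$ they are joined through $x$. ∎

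The lemma justifies Step 4. The cells of height less than $\tau$ determine the segments that arrive at time $\tau$. Every cell of height $\tau$ has a lowest node, and the wavefront rule at that node gives its index. No cell has a height strictly between $\tau$ and the next restart time, so the next phase starts with the information it needs.

By the lemma there are at most $m$ phases. Step 1 uses pointer jumping to order the cycles. Steps 3 and 4 need only intersection tests and linear minimization for pairs of convex cells, and angular comparisons at nodes. These can be done by brute force in $O(\log n)$ time with polynomially many processors. Thus we have:

**Theorem 5.2.** *The straight skeleton of a PSLG with $m$ connected components can be computed in $O(m\log n)$ time on a CRCW PRAM with $n^{O(1)}$ processors.*

***Bit complexity.*** Every node and every restart time is given by an expression of constant size in the input numbers, using arithmetic and square roots. Every vertex of a cycle is the intersection of a line of $\mathcal L$ with a line $f_i=s$. The size of the expressions therefore does not grow from phase to phase.

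Consequently only polynomially many geometric tests can ever be made, and all of them can be made in advance. For rational input, squaring out the roots reduces each test to a constant number of integer operations and comparisons, which are in $\mathrm{NC}^1$. The rest of the algorithm is combinatorial. We represent output points by their defining expressions. The standard simulations of PRAMs by circuits [17] and of circuit depth by space [7] give:

**Corollary 5.3.** *For rational input of bit length $N$, the straight skeleton of a simple polygon is computable in $\mathrm{NC}^2$ and in space $O(\log^2N)$. For PSLGs with $\log^{O(1)}n$ components it is computable in $\mathrm{NC}$.*

## 6. Lower bounds

***Simple polygons.*** Beame and Håstad [3] proved that a CRCW PRAM with polynomially many processors needs $\Omega(\log N/\log\log N)$ steps to compute the parity of $N$ bits. Their bound allows arbitrary local computation, unbounded word size, and a different program for each $N$.

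**Theorem 6.1.** *A CRCW PRAM with polynomially many processors needs $\Omega(\log n/\log\log n)$ time to decide whether two given faces are adjacent in the unweighted straight skeleton of a simple polygon.*

*Proof.* As in [11, 14], we use thin spikes to imitate motorcycles. Let $x_1,\dots,x_N$ be bits. Take a regular polygon with $4N+5$ sides, and let $q_1,\dots,q_{4N+5}$ be the midpoints of its sides in order. For $1\le k\le 2N+1$, draw a directed chord $c_k$ from $q_{2k}$ to $q_{2k+3}$. Whenever $x_j=1$, replace $c_{2j-1}$ and $c_{2j}$ by a single chord from $q_{4j-2}$ to $q_{4j+3}$. We obtain a sequence of $2N+1-\sum_j x_j$ chords. Each crosses only its predecessor and its successor, in that order.

For a chord starting at $q_{2k}$, replace a short piece of the side by a two-edge spike symmetric about the chord. Put the tip on the chord at distance $\epsilon$ from $q_{2k}$, and give it a half-angle with sine $\epsilon\Lambda^k$. The tip then moves along the chord at speed $\Lambda^{-k}/\epsilon$. Choose $\Lambda$ so large that, for small $\epsilon$, each tip could traverse its whole chord before any later tip reaches a crossing.

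Every tip stops within time $O(\epsilon)$, where the constants may depend on $N$. All other wavefront vertices are convex or straight, with angles bounded away from zero as $\epsilon\to0$. This includes the vertices created when a tip hits an edge, because the chords meet each other and the sides at fixed nonzero angles. During this period, all these vertices and all edge lines therefore move by only $O(\epsilon)$. For small enough $\epsilon$, the only events in the period are tips hitting the sides of the polygon or the sides of earlier spikes.

The first tip completes its chord. The second is stopped by the first spike, so the third completes its chord, and so on. The last tip thus reaches the side containing $q_{4N+5}$ exactly when $\sum_jx_j$ is even. In that case the face of this side is adjacent to both faces of the last spike. Otherwise the preceding spike has split the wavefront into two polygons. One contains this side and the other contains the last spike, so their faces never become adjacent.

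Choose $\Lambda$ and $\epsilon$ to work for all $2^N$ inputs. Where a spike is absent, insert three vertices of angle $\pi$ in its place. The polygon now has a fixed number $n=O(N)$ of vertices, and each vertex depends on at most one bit. It can be written down in constant time, so the bound for parity applies. ∎

***Many components.*** Huber and Held [14] proved that constructing the straight skeleton of a polygon with holes is P-complete under logarithmic-space reductions. Padding turns this into a limit on the range of $m$ in Corollary 5.3.

**Proposition 6.2.** *Let $\mu(n)$ eventually exceed every fixed power of $\log n$. Suppose that straight skeletons of PSLGs with at most $\mu(n)$ components are computable in $\mathrm{NC}$. Then every problem in $\mathrm P$ can be solved in space $O(N^\delta)$ for every $\delta>0$.*

*Proof.* By [7], the assumed algorithm can be simulated in space $O(\log^c L)$ on inputs of length $L$, for some constant $c\geq 1$. Reduce an instance of length $N$ to a polygon with holes of bit length $s=N^{O(1)}$. Fix $k$, and add outside this polygon one convex polygon with $2^{\lceil(s+1)^{1/k}\rceil}$ vertices on a parabola. The skeleton inside the original polygon does not change.

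For large $s$, the new PSLG has at most $s+1\le\log_2^k n\le\mu(n)$ components. Its bits can be generated on demand in space $O(s^{1/k})$. The instance is thus solved in space $O(s^{c/k})$, and $k$ is arbitrary. ∎

## 7. Conclusion

Theorems 4.6 and 5.2 together give Theorem 1.1. Long chains of dependent collisions do not prevent a fast parallel algorithm for simple polygons, even when the input is degenerate or weighted. Unless $\mathrm P=\mathrm{NC}$, the P-completeness of straight skeletons requires many components.

Three questions remain. The first is whether simple polygons admit polylogarithmic time with near-linear, or even near-quadratic, total work. The second is whether the factor of $\log\log n$ between Theorems 4.6 and 6.1 can be removed. The third is whether the dependence on $m$ in Theorem 5.2 can be reduced to $m^{1-\delta}$ for some $\delta>0$.
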